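\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sg}{\sigma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Descent numbers are log-concave up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{descents, linear extensions, Neggers--Stanley conjecture, log-concavity, rook placements, approximate counting}
\subjclass[2020]{05A05, 05A20, 06A07, 68W20}

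\begin{abstract}
Given a labeled poset $Q$ with $n$ elements, let $W_s^Q$ count its linear extensions with $s$ descents. Brenti conjectured in 1989 that these numbers are log-concave. We prove, for every $Q$, that they lie within a factor $(3n)^{10}$ of a log-concave sequence. The proof rests on an isoperimetric inequality for linear extensions weighted by descents. We prove a similar theorem for the numbers $P_{n,s}^{X,Y,Z}$ of Hall and Remmel, which count permutations by descents with prescribed tops, bottoms and differences, and deduce a fully polynomial randomized approximation scheme for these numbers. The exact form of Brenti's conjecture remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$. For a permutation $\sg=\sg_1\sg_2\cdots\sg_n\in S_n$, let $\des(\sg)$ be the number of $i$ with $\sg_i>\sg_{i+1}$. This paper concerns the shape of the distribution of descents when we prescribe either the relative order of some of the letters, or the descent pairs which are to be counted.

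\begin{definition}
A \emph{labeled poset} $Q$ is a partial order $\prec$ on $[n]$. A \emph{linear extension} of $Q$ is a permutation $\sg\in S_n$ in which $p$ stands to the left of $q$ whenever $p\prec q$. We write $\LL(Q)$ for the set of linear extensions, and put
\[
W^Q(t)=\sum_{s=0}^{n-1}W_s^Qt^s:=\sum_{\sg\in\LL(Q)}t^{\des(\sg)}.
\]
The labeling is \emph{natural} if $12\cdots n\in\LL(Q)$.
\end{definition}

For example, if $n=4$ and the relations are $1\prec3$, $2\prec3$ and $2\prec4$, then $\LL(Q)=\{1234,1243,2134,2143,2413\}$ and $W^Q(t)=1+3t+t^2$.

Now let $X,Y,Z$ be sets of positive integers. Following Hall and Remmel \cite{HR}, a descent pair $(\sg_i,\sg_{i+1})$ is an $X,Y,Z$-\emph{descent} if $\sg_i\in X$, $\sg_{i+1}\in Y$ and $\sg_i-\sg_{i+1}\in Z$. The number of $\sg\in S_n$ having $s$ such pairs is written $P_{n,s}^{X,Y,Z}$.

\begin{definition}
A sequence $a_0,\ldots,a_d$ of non-negative numbers is \emph{log-concave within a factor $K$} if
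\[
K a_s\ \ge\ a_i^{(j-s)/(j-i)}\,a_j^{(s-i)/(j-i)}\qquad\text{whenever } i<s<j.
\]
If this holds with $K=1$, the sequence is \emph{log-concave}.
\end{definition}

Thus our log-concave sequences have no internal zeros. For $K\ge1$, the condition says that $\hat a_s/K\le a_s\le\hat a_s$ for every $s$, where $\hat a$ is the least log-concave sequence lying above $a$. Our two main results are the following.

\medskip
\noindent{\bf Theorem \ref{main}.} \emph{For every labeled poset $Q$ on $[n]$, the sequence $W_0^Q,\ldots,W_{n-1}^Q$ is log-concave within a factor $(3n)^{10}$.}

\medskip
\noindent{\bf Theorem \ref{XYZ}.} \emph{For all $X,Y,Z$, the sequence $P_{n,0}^{X,Y,Z},\ldots,P_{n,n-1}^{X,Y,Z}$ is log-concave within a factor $(3n)^5$. There is a fully polynomial randomized approximation scheme for $P_{n,s}^{X,Y,Z}$, valid for all $X,Y,Z$ and $s$.}
\medskip

The factors do not depend on $i$, $s$ or $j$, so the bounds apply to the extreme coefficients as well as to the central ones. In particular,
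\[
W_s^Q\ \ge\ (3n)^{-10}\min(W_i^Q,W_j^Q)\qquad\text{whenever } i<s<j.
\]

\begin{example}
Let $X=Y=\mathbb{N}$, $Z=\{1\}$ and $n=5$. The numbers $P_{5,s}^{X,Y,Z}$ are $53,44,18,4,1$. Since $4^2<18\cdot1$, the factor in Theorem \ref{XYZ} cannot be removed.
\end{example}

Hall and Remmel \cite{HR} found two explicit formulas for $P_{n,s}^{X,Y,\mathbb{N}}$, extended them to words, and left the case of general $Z$ open. They also identified $P_{n,s}^{X,Y,\mathbb{N}}$ with a hit number of a Ferrers board. By a theorem of Haglund, Ono and Wagner \cite{HOW}, the corresponding polynomials have only real zeros, and so their coefficients are log-concave. For ordinary descents of words this is due to Simion \cite{Simion}.

Words are the linear extensions of a disjoint union of chains. Neggers \cite{Neggers} conjectured in 1978 that $W^Q(t)$ has only real zeros for every naturally labeled $Q$, and Stanley extended the conjecture to all labelings. Counterexamples were found by Br\"and\'en \cite{Branden1} and, for natural labelings, by Stembridge \cite{Stembridge}. Brenti's conjecture \cite{Brenti} that the coefficients are log-concave has survived, as has the weaker conjecture that they are unimodal; see \cite[Section 6]{Branden3}. Progress has been made for special classes of posets. Wagner \cite{Wagner} proved real-rootedness for series-parallel posets. Reiner and Welker \cite{RW} proved unimodality for naturally labeled graded posets, and Br\"and\'en \cite{Branden2} for sign-graded posets. Alexandersson and Jal \cite{AJ} proved log-concavity for naturally labeled posets of width two.

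Theorem \ref{main} does not settle either conjecture. It does show that no poset violates them by more than a polynomial factor, and we know of no earlier result of this kind. The corresponding statement for lattice polytopes is false. When $Q$ is naturally labeled, $W^Q$ is the $h^*$-polynomial of the order polytope of $Q$, which has a regular unimodular flag triangulation. Ferroni \cite{Ferroni} recently disproved log-concavity and unimodality for general polytopes with such triangulations. By the formulas in \cite[Section 6]{Ferroni}, his polytopes of dimension $6m+3$ have $h_1^*h_3^*/(h_2^*)^2\sim(4/3)^m/36$.

The paper is arranged as follows. In Section 2, we prove the isoperimetric inequality and Theorem \ref{main}. Section 3 applies these results to sampling and counting linear extensions by descents. In Section 4, we prove an analogous inequality for hit numbers, from which we deduce Theorem \ref{XYZ} in Section 5. Section 6 lists some open problems.

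\section{Prescribed Order Relations}

We begin with two lemmas on sequences. Let $a_0,\ldots,a_d$ be non-negative and not all zero, and put $a_r=0$ for all other $r$. The graph of $\log\hat a$ is the upper boundary of the convex hull of the points $(r,\log a_r)$ with $a_r>0$. We call a triple $(t,i,j)$, with $t>0$ and $i<j$, \emph{balanced} if
\[
a_it^i=a_jt^j=M,\qquad\text{where } M:=\max_r a_rt^r.
\]

\begin{lemma}\label{tilt}
Let $K\ge1$. If $a_st^s\ge M/K$ for every balanced triple $(t,i,j)$ and every $s$ with $i<s<j$, then $a$ is log-concave within a factor $K$.
\end{lemma}

\begin{proof}
If $a_s<\hat a_s$, then $s$ lies strictly between the endpoints $i,j$ of an edge of the upper boundary. Let $-\log t$ be the slope of this edge. Then $(t,i,j)$ is balanced, and $\hat a_st^s=M\le Ka_st^s$.
\end{proof}

\begin{lemma}\label{steep}
Suppose that the sequence
\[
b_s=a_s+\sum_{r\ge1}c_{s,r}\,a_{s-r}\qquad(0\le s\le d)
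\]
is log-concave, where $0\le c_{s,r}\le(n+1)^r$. If $(t,i,j)$ is balanced and $t\le1/(3n+3)$, then $a_st^s\ge M/2$ for $i<s<j$.
\end{lemma}

\begin{proof}
Log-concavity gives $b_st^s\ge\min(b_it^i,b_jt^j)\ge M$. On the other hand, $b_st^s\le a_st^s+M\sum_{r\ge1}3^{-r}=a_st^s+M/2$.
\end{proof}

Next we recall Stanley's theory of $(P,\omega)$-partitions \cite[Section 3.15]{Stanley}. Fix a labeled poset $Q$ on $[n]$, and form $\hat Q$ by adjoining $n+1$ as a greatest element. Let $\FF$ be the set of vectors $x\in\ZZ_{\ge0}^{n+1}$ such that, whenever $p\prec q$ in $\hat Q$,
\begin{enumerate}
\item[(i)] $x_p\le x_q$, and
\item[(ii)] $x_p<x_q$ if $p>q$.
\end{enumerate}
The \emph{height} of $x$ is $\hgt(x)=x_{n+1}$. Listing the letters $p\in[n]$ by increasing $x_p$, with ties in increasing order of $p$, gives a linear extension $\sg(x)$. The vectors $x\in\FF$ which give a fixed $\sg\in\LL(Q)$ are the solutions of
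\[
0\le x_{\sg_1}\le\cdots\le x_{\sg_n}\le x_{n+1}
\]
with strict inequality at each descent of $\sg$. Take the $n+1$ consecutive differences, and subtract $1$ at each descent. This identifies these vectors with arbitrary $(g_0,\ldots,g_n)\in\ZZ_{\ge0}^{n+1}$, and
\begin{equation}\label{gaps}
\hgt(x)=\des(\sg)+g_0+\cdots+g_n.
\end{equation}
Hence the number of $x\in\FF$ of height $s$ is
\begin{equation}\label{Omega}
\Omega_s=\sum_{r\ge0}\binom{n+r}{r}W_{s-r}^Q.
\end{equation}

Call $\phi:\ZZ\to\ZZ$ a \emph{contraction} if $\phi(0)=0$ and $\phi(k+1)-\phi(k)\in\{0,1\}$ for all $k$. For integers $x$ and $y$, put
\[
T_\phi(x,y)=x+\phi(y-x),\qquad \bar T_\phi(x,y)=y-\phi(y-x).
\]
Each of these two maps vanishes at $(0,0)$, is weakly increasing in each argument, and increases by $1$ when both arguments increase by $1$. They therefore preserve conditions (i) and (ii). Applying them coordinatewise, we have
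\begin{equation}\label{closed}
T_\phi(x,y),\ \bar T_\phi(x,y)\in\FF\qquad\text{for all } x,y\in\FF.
\end{equation}

The next lemma is a transport form of the discrete Brunn--Minkowski inequalities of Ahlswede and Daykin \cite{AD}, Klartag and Lehec \cite{KL}, and Halikias, Klartag and Slomka \cite{HKS}. The coupling is that of Knothe \cite{Knothe}. The key inequality (\ref{jac}) is due to Gozlan, Roberto, Samson and Tetali \cite{GRST} for $\phi(k)=\lfloor k/2\rfloor$, and to Slomka \cite{Slomka} in general; we reproduce Slomka's argument. What matters for us is that one coupling serves for all choices of contractions.

\begin{lemma}\label{transport}
Let $\alpha$ and $\beta$ be finitely supported probability distributions on $\ZZ^N$. There is a random pair $(x,y)$, with marginals $\alpha$ and $\beta$, which has the following property. For any contractions $\phi_1,\ldots,\phi_N$ and any summable $g,h:\ZZ^N\to[0,\infty)$,
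\begin{equation}\label{eq:transport}
\EE\left[\left(\frac{g(z)h(\bar z)}{\alpha(x)\beta(y)}\right)^{1/3}\right]\le\left(\sum g\cdot\sum h\right)^{1/3},
\end{equation}
where $z_p=T_{\phi_p}(x_p,y_p)$ and $\bar z=x+y-z$.
\end{lemma}

\begin{proof}
First let $N=1$. Obtain $x$ and $y$ by applying the quantile functions of $\alpha$ and $\beta$ to a single uniform random variable on $(0,1)$. Let $\nu$ be the law of $(x,y)$, and let $c$ and $\bar c$ be the laws of $z$ and $\bar z$. We claim that
\begin{equation}\label{jac}
\EE\left[\frac{c(z)\bar c(\bar z)}{\alpha(x)\beta(y)}\right]\le1.
\end{equation}

The support of $\nu$ is a chain in the coordinatewise order. If two of its points differ in both coordinates, they have different values of $z$ and different values of $\bar z$. Thus each level set of $z$ or $\bar z$ in the support lies on a vertical or a horizontal line.

Fix a level set $\{z=v\}$. The two directions are treated alike, so suppose that it consists of the points $(x_0,y_1),\ldots,(x_0,y_k)$. Let $S_l$ be the level set of $\bar z$ through $(x_0,y_l)$. The sets $S_l$ are disjoint, because the values $x_0+y_l-v$ are distinct. Moreover,
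\[
\frac{\nu(x_0,y_l)\,\nu(S_l)}{\beta(y_l)}\le\nu(S_l\cap\{x=x_0\}).
\]
If $S_l$ lies on the line $x=x_0$, this follows from $\nu(x_0,y_l)\le\beta(y_l)$. If $S_l$ lies on the line $y=y_l$, it follows from $\nu(S_l)\le\beta(y_l)$. The right-hand sides sum to at most $\alpha(x_0)$. Hence the level set $\{z=v\}$ contributes at most $c(v)$ to the expectation in (\ref{jac}), and summing over $v$ proves the claim.

We also have $\EE[g(z)/c(z)]\le\sum g$ and $\EE[h(\bar z)/\bar c(\bar z)]\le\sum h$. H\"older's inequality, applied to these two bounds and (\ref{jac}), gives (\ref{eq:transport}).

For $N>1$, write $x=(x',x_N)$ and $y=(y',y_N)$. Couple $x'$ and $y'$ by induction, using their marginal laws $\alpha'$ and $\beta'$. Given $x'$ and $y'$, couple the conditional laws $\alpha(\cdot\mid x')$ and $\beta(\cdot\mid y')$ as above. By the case $N=1$, the conditional expectation of the quantity in (\ref{eq:transport}) is at most
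\[
\left(\frac{g'(z')h'(\bar z')}{\alpha'(x')\beta'(y')}\right)^{1/3},
\]
where $g'$ and $h'$ are the sums of $g$ and $h$ over the last coordinate. The induction hypothesis completes the proof.
\end{proof}

A first consequence is the known log-concavity of order polynomials; see \cite{DDP} and \cite[Theorem 7.6.5]{Brenti}.

\begin{corollary}\label{orderpoly}
The sequence $\Omega_0,\Omega_1,\ldots$ is log-concave.
\end{corollary}

\begin{proof}
By (\ref{Omega}) the sequence is weakly increasing, so it has no internal zeros. Suppose $\Omega_{s-1}>0$. Let $\alpha$ and $\beta$ be uniform on the elements of $\FF$ of heights $s-1$ and $s+1$, and let $\phi_p(k)=\lfloor k/2\rfloor$ for every $p$. By (\ref{closed}), $z$ and $\bar z$ are elements of $\FF$ of height $s$. Taking $g=h$ to be the indicator function of these elements gives $\Omega_{s-1}\Omega_{s+1}\le\Omega_s^2$.
\end{proof}

Call two permutations \emph{adjacent} if one is obtained from the other by removing a letter and reinserting it elsewhere. For $t>0$, let $\mu_t$ be the probability distribution on $\LL(Q)$ given by $\mu_t(\sg)=t^{\des(\sg)}/W^Q(t)$.

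\begin{theorem}\label{iso}
Let $0<t<1$. Suppose that $\LL(Q)=A\sqcup B\sqcup C$, and that no element of $A$ is adjacent to an element of $B$. Then
\begin{equation}\label{eq:iso}
\mu_t(C)\ \ge\ \frac{t(1-t)^3}{256(n+1)^6}\;\mu_t(A)\,\mu_t(B).
\end{equation}
\end{theorem}

\begin{remark}
For the uniform distribution, Karzanov and Khachiyan \cite{KK} obtained an inequality of this type from the convexity of the order polytope, in which all linear extensions occupy the same volume. To handle the weight $t^{\des}$ we work with lattice points. We carry $x$ to $y$ through $\FF$, changing one coordinate at a time. The complementary vector $\bar z$ may then leave $\FF$. However, all of its violations lie across a single cut of the poset, and we can repair them together at the cost of one factor $t$.
\end{remark}

\begin{proof}
We may assume that $A$ and $B$ are non-empty. For $S\subseteq\FF$, let $\wt(S)=\sum_{x\in S}t^{\hgt(x)}$, and put $F=\wt(\FF)$. By (\ref{gaps}), the vectors $x$ with $\sg(x)=\sg$ have total weight $\mu_t(\sg)F$. Their weighted mean height is
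\[
\des(\sg)+\frac{(n+1)t}{1-t}\le\frac{n+1}{1-t}.
\]
Put $R=\lfloor2(n+1)/(1-t)\rfloor$. Let $A^*$ be the set of $x\in\FF$ with $\sg(x)\in A$ and $\hgt(x)\le R$, and define $B^*$ in the same way. Markov's inequality gives
\begin{equation}\label{half}
\wt(A^*)\ge\tfrac12\mu_t(A)F,\qquad\wt(B^*)\ge\tfrac12\mu_t(B)F.
\end{equation}
Let $\alpha$ and $\beta$ be the distributions on $A^*$ and $B^*$ proportional to $t^{\hgt}$, and let $(x,y)$ be the random pair of Lemma \ref{transport}.

Suppose that $\phi$ and $\psi$ are contractions with $\phi\le\psi\le\phi+1$, and that $V$ is an upward closed subset of $\hat Q$, with indicator vector $\mathbf{1}_V$. Define
\begin{equation}\label{hybrid}
z_p=\begin{cases}T_\psi(x_p,y_p)&\text{if }p\in V,\\ T_\phi(x_p,y_p)&\text{if }p\notin V,\end{cases}\qquad\qquad\bar z=x+y-z.
\end{equation}
We claim that
\begin{equation}\label{repair}
z\in\FF\qquad\text{and}\qquad\bar z+\mathbf{1}_V\in\FF.
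\end{equation}
Indeed, if $u,v\in\FF$ and $u\le v$ coordinatewise, then the vector equal to $v$ on $V$ and to $u$ elsewhere is in $\FF$. The only relations $p\prec q$ to check are those with $p\notin V$ and $q\in V$, and for these $v_q-u_p\ge u_q-u_p$. By (\ref{closed}), we may apply this observation to
\[
u=T_\phi(x,y),\quad v=T_\psi(x,y),
\]
and also to
\[
u=\bar T_\phi(x,y),\quad v=\bar T_\psi(x,y)+(1,\ldots,1).
\]
In the first case $u\le v$ because $\phi\le\psi$, and in the second because $\psi\le\phi+1$. This proves (\ref{repair}).

For example, let $Q$ be the four-element poset of the Introduction, and take $x=(0,0,0,0,0)$, $y=(1,0,1,0,1)$, $\phi=0$, $\psi(1)=1$ and $V=\{3,4,5\}$. Then $z=(0,0,1,0,1)\in\FF$. The vector $\bar z=(1,0,0,0,0)$ violates the relation $1\prec3$, but $\bar z+\mathbf{1}_V=(1,0,1,1,1)$ lies in $\FF$.

We now join $x$ to $y$ by a path of vectors of the form (\ref{hybrid}). Define contractions $\chi_0,\ldots,\chi_{2R}$ by
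\[
\chi_r(k)=\min(\max(k,0),r),\qquad\chi_{R+r}(k)=\min(\max(k,-r),R)\qquad(0\le r\le R).
\]
All coordinates of $x$ and $y$ lie between $0$ and $R$, so $T_{\chi_0}(x,y)=x$ and $T_{\chi_{2R}}(x,y)=y$. Any two consecutive contractions form, in one order or the other, a pair with $\phi\le\psi\le\phi+1$. Fix a chain of upward closed sets
\[
\emptyset=V_0\subset V_1\subset\cdots\subset V_{n+1}=[n+1].
\]
We pass from $T_{\chi_r}(x,y)$ to $T_{\chi_{r+1}}(x,y)$ by letting $V$ run through this chain, forwards if $r<R$ and backwards if $r\ge R$. The result is a path
\[
x=z^{(0)},z^{(1)},\ldots,z^{(L)}=y,\qquad L=2R(n+1)\le\frac{4(n+1)^2}{1-t},
\]
which stays in $\FF$. The triple $(\phi,\psi,V)$ used at step $l$ does not depend on $(x,y)$.

Consecutive vectors on the path differ in at most one coordinate, so their linear extensions are equal or adjacent. Since $\sg(x)\in A$ and $\sg(y)\in B$, some $\sg(z^{(l)})$ with $1\le l\le L$ lies in $C$. Consequently there is a fixed $l$ for which the event $\sg(z^{(l)})\in C$ has probability at least $1/L$.

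Apply (\ref{eq:transport}) to the contractions used at this step, with the following $g$ and $h$. Let $g(u)=t^{\hgt(u)}$ if $u\in\FF$ and $\sg(u)\in C$. Let $h(u)=t^{\hgt(u+\mathbf{1}_V)}$ if $u+\mathbf{1}_V\in\FF$. Let both functions vanish elsewhere. Then $\sum g=\mu_t(C)F$ and $\sum h=F$. We have
\[
\hgt(z)+\hgt(\bar z+\mathbf{1}_V)\le\hgt(x)+\hgt(y)+1.
\]
Thus on our event, (\ref{repair}) and (\ref{half}) give
\[
\frac{g(z)h(\bar z)}{\alpha(x)\beta(y)}\ge t\wt(A^*)\wt(B^*)\ge\frac t4\,\mu_t(A)\mu_t(B)F^2.
\]
Cubing (\ref{eq:transport}), we obtain
\[
\frac{t}{4L^3}\,\mu_t(A)\mu_t(B)F^2\le\mu_t(C)F^2,
\]
and the bound on $L$ yields (\ref{eq:iso}).
\end{proof}

\begin{theorem}\label{main}
For every labeled poset $Q$ on $[n]$, the sequence $W_0^Q,\ldots,W_{n-1}^Q$ is log-concave within a factor $(3n)^{10}$.
\end{theorem}

\begin{proof}
We may assume $n\ge3$. Let $(t,i,j)$ be balanced, with maximum $M$, and let $i<s<j$. By Lemma \ref{tilt}, it is enough to show that $W_s^Qt^s\ge(3n)^{-10}M$. Replacing every label $p$ by $n+1-p$ reverses the sequence and replaces $t$ by $1/t$. So we may assume $t\le1$.

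\medskip
\noindent{\bf Case 1.} $t\le1/(3n+3)$. Since $\binom{n+r}{r}\le(n+1)^r$, equation (\ref{Omega}) and Corollary \ref{orderpoly} allow us to apply Lemma \ref{steep} with $b_s=\Omega_s$. Hence $W_s^Qt^s\ge M/2$.

\medskip
\noindent{\bf Case 2.} $1/(3n+3)<t\le1$. Let $A$, $B$ and $C$ consist of the linear extensions with fewer than $s$, more than $s$, and exactly $s$ descents. Deleting a letter from a permutation lowers its number of descents by $0$ or $1$. The descent numbers of adjacent permutations therefore differ by at most $1$, and Theorem \ref{iso} applies.

We apply it at $\tau=\min(t,n/(n+1))$. For $0\le r\le n-1$ we have $t^r/e\le\tau^r\le t^r$. It follows that $W^Q(\tau)\le nM$, and that $\mu_\tau(A)$ and $\mu_\tau(B)$ are both at least $M/(eW^Q(\tau))$. Thus
\[
W_s^Qt^s\ \ge\ \mu_\tau(C)\,W^Q(\tau)\ \ge\ \frac{\tau(1-\tau)^3}{256(n+1)^6}\cdot\frac{M}{e^2n}.
\]
On the interval $[1/(3n+3),\,n/(n+1)]$, the function $\tau(1-\tau)^3$ is least at an endpoint. At both endpoints it is at least $\frac34(n+1)^{-3}$. Finally, $n+1\le4n/3$, so
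\[
\frac{M}{W_s^Qt^s}\le256\,e^2\left(\frac43\right)^{10}n^{10}<34000\,n^{10}<(3n)^{10}.\qedhere
\]
\end{proof}

\section{Applications}

In what follows, to \emph{sample} from a distribution means to do so within total variation distance $\varepsilon$. To \emph{approximate} a number means to find it within a factor $1\pm\varepsilon$ with probability at least $3/4$. All running times are polynomial in $1/\varepsilon$ and in the size of the input.

\begin{corollary}\label{sample}
Given $Q$ and a rational $t>0$, one can sample from $\mu_t$ and approximate $W^Q(t)$ in time polynomial in $n$, $t$ and $1/t$.
\end{corollary}

\begin{proof}
As before, we may assume $t\le1$. If $t>\tau=n/(n+1)$, then $\mu_t$ and $\mu_\tau$ agree pointwise within a factor $e$. So for every $t\le1$, Theorem \ref{iso} gives $\mu_t(C)\ge\kappa\,\mu_t(A)\mu_t(B)$, where $\kappa\le1$ and $1/\kappa=O(n^9/t)$.

Consider the following Markov chain on $\LL(Q)$. With probability $1/2$, do nothing. Otherwise choose $k,l\in[n]$ uniformly, and form $\sg'$ by moving the $k$th letter of $\sg$ to position $l$. If $\sg'\in\LL(Q)$, go to $\sg'$ with probability $\min(1,t^{\des(\sg')-\des(\sg)})$. The chain is reversible with respect to $\mu_t$, and it makes any given move to an adjacent linear extension with probability at least $t/(2n^2)$.

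Suppose $\mu_t(A)\le1/2$. Let $C$ be the set of linear extensions outside $A$ which are adjacent to an element of $A$. Then $\mu_t(C)\ge\kappa\,\mu_t(A)(\frac12-\mu_t(C))$, and hence $\mu_t(C)\ge\kappa\,\mu_t(A)/4$. The conductance of the chain is therefore at least $\kappa t/(8n^2)$. Since every $\mu_t(\sg)$ is at least $t^n/n!$, the conductance bound of Jerrum and Sinclair \cite{JS} gives polynomial mixing time.

The number $W^Q(1)$ of linear extensions can be approximated in polynomial time \cite{BW,KK}. If $u\le u'\le(1+1/n)u$, then $W^Q(u')/W^Q(u)$ is the mean under $\mu_u$ of $(u'/u)^{\des}$, which lies between $1$ and $e$. We can thus estimate each such ratio by sampling, and $W^Q(1)/W^Q(t)$ is a product of $O(1+n\log(1/t))$ of them.
\end{proof}

To extract a single coefficient, we need a value of $t$ at which that coefficient is not negligible. Log-concavity within a polynomial factor provides one.

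\begin{lemma}\label{visible}
Let $a(t)=\sum_{r=0}^{n-1}a_rt^r$ have coefficients which are log-concave within a factor $K$. Suppose that $a_s>0$ and $\hat a_{s\pm1}\le D\hat a_s$, where $D\ge1$. Then
\[
\frac{a_st^s}{a(t)}\ge\frac1{3nK}
\]
for some $t=(1+1/n)^l$, with $l$ an integer and $|l|\le1+2n\log D$.
\end{lemma}

\begin{proof}
The interval $[\hat a_{s-1}/\hat a_s,\ \hat a_s/\hat a_{s+1}]$, whose right end may be infinite, is non-empty and meets $[1/D,D]$. Let $t_0$ be a common point. By the log-concavity of $\hat a$, every term $a_rt_0^r$ is at most $\hat a_st_0^s\le Ka_st_0^s$. Now choose $l$ so that $t_0\le t\le(1+1/n)t_0$. Passing from $t_0$ to $t$ multiplies each term by a factor between $1$ and $e$.
\end{proof}

This gives the following procedure for approximating $a_s$. For each $t$ allowed in Lemma \ref{visible}, estimate the probability $a_st^s/a(t)$ by sampling, with additive error at most $\varepsilon/(100nK)$. Keep the $t$ with the largest estimate. By the lemma, this estimate has relative error at most $\varepsilon/10$. Multiply it by an approximation to $a(t)t^{-s}$.

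\begin{corollary}\label{count}
Given $Q$, $s$, and a number $D\ge1$ such that $W_{s\pm1}^Q\le DW_s^Q$, one can approximate $W_s^Q$ in time polynomial in $n$ and $D$.
\end{corollary}

\begin{proof}
If $W_s^Q=0$, the procedure returns $0$. Otherwise, Theorem \ref{main} shows that Lemma \ref{visible} applies with $K=(3n)^{10}$ and with $KD$ in place of $D$. All the values of $t$ and $1/t$ which occur are polynomially bounded, so Corollary \ref{sample} supplies the samples and approximations.
\end{proof}

\begin{remark}
If $Q$ is naturally labeled, then $W_1^Q+n+1=\Omega_1$ is the number of order ideals of $Q$. Removing the dependence on $D$ would therefore give an approximation scheme for counting order ideals, a problem equivalent to counting independent sets in bipartite graphs approximately \cite{DGGJ}.
\end{remark}

\section{Connections with Rook Theory}

Let $B\subseteq[n]\times[n]$ be a board. We regard $\pi\in S_n$ as a placement of rooks on the squares $(r,\pi(r))$, and we call a rook on $B$ a \emph{hit}. The hit number $h_s(B)$ counts the placements with $s$ hits. The rook number $r_k(B)$ counts the sets of $k$ non-attacking rooks on $B$. By counting placements with $k$ marked hits, we get the classical identity
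\begin{equation}\label{rookhit}
r_k(B)\,(n-k)!=\sum_{r\ge0}\binom{k+r}{r}h_{k+r}(B).
\end{equation}
The polynomial $\sum_kr_k(B)x^k$ has only real zeros \cite{HL}. By Newton's inequalities, the sequence $r_k(B)/\binom nk$ is log-concave. Multiplying by $n!/k!$, we see that the left-hand side of (\ref{rookhit}) is log-concave in $k$.

\begin{theorem}\label{board}
If $B\subseteq[n]\times[n]$ has an empty row, then its hit numbers are log-concave within a factor $(3n)^5$.
\end{theorem}

\begin{remark}
The proof uses the idea of Jerrum and Sinclair \cite{JS} of encoding two matchings by an intermediate matching and its complement. The empty row allows us to change the number of hits by at most one at a time.
\end{remark}

\begin{proof}
Let row $1$ be empty, and write $h_s=h_s(B)$. Let $(t,i,j)$ be balanced, with maximum $M$, and let $i<s<j$. If $t\ge3n+3$, then (\ref{rookhit}) and Lemma \ref{steep}, applied to the reversed sequence, give $h_st^s\ge M/2$. If $t\le1/(3n+3)$, the same bound follows from the complementary board, whose hit numbers are those of $B$ in reverse order. So assume that $t$ and $1/t$ are at most $3n+3$.

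Take placements $\pi$ and $\pi'$ with $i$ and $j$ hits. Write each cycle of $(\pi')^{-1}\pi$ with its smallest element first, and order the cycles by their smallest elements. This gives a list $u_1=1,u_2,\ldots,u_n$ of the rows. If $u_k$ and $u_{k+1}$ lie in the same cycle, then $\pi'(u_{k+1})=\pi(u_k)$.

Remove the rook of $\pi$ from row $1$, leaving one column free. A \emph{move} slides a rook along its row into the free column. We transform $\pi$ into $\pi'$ by moves, one cycle at a time.
\begin{itemize}
\item In the first cycle, move the rooks of rows $u_2,u_3,\ldots$ in turn. Each lands in its position in $\pi'$, and at the end column $\pi'(1)$ is free.
\item In each later cycle of length at least two, move the rooks of all its rows in turn, and then move the rook of its first row again. All rooks of this cycle are then in their positions in $\pi'$, and column $\pi'(1)$ is free once more.
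\end{itemize}
A move changes the number of hits by at most one. Stop when this number first equals $s$, and put the rook of row $1$ in the free column. Call the resulting placement $\gamma$.

Let $u_k$ be the last row on the list whose rook has moved, and let $f$ be the first row of its cycle. Then $\gamma$ agrees with $\pi'$ on $u_1,\ldots,u_k$, except possibly on rows $1$ and $f$, and it agrees with $\pi$ on all later rows. Define $\bar\gamma$ to agree with $\pi$ on $u_1,\ldots,u_k$ and with $\pi'$ on all later rows, with one exception. If $u_k$ is not last in its cycle, put $g=u_{k+1}$ and $\bar\gamma(g)=\pi'(f)$. Otherwise put $g=f$ and make no change. In both cases $\bar\gamma$ is a permutation.

For every row $r\notin\{1,f,g\}$, the multisets $\{\gamma(r),\bar\gamma(r)\}$ and $\{\pi(r),\pi'(r)\}$ are equal. Also $\bar\gamma(1)=\pi(1)$ and $\bar\gamma(f)=\pi(f)$, and $\gamma(g)=\pi(g)$ if $g\ne f$. Since row $1$ is empty, the total number of hits of $\gamma$ and $\bar\gamma$ differs from $i+j$ by at most $2$.

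We claim that at most $6n^2$ pairs $(\pi,\pi')$ give the same $(\gamma,\bar\gamma)$. There are at most $n^2$ choices for $f$ and $g$. Each column is used exactly twice by $\pi$ and $\pi'$ together, so there are then at most $3!$ choices for the values of $\pi'$ on $\{1,f,g\}$. We now know the multiset $\{\pi(r),\pi'(r)\}$ for every $r$. These multisets determine the alternating cycles in the union of the two placements, and on each such cycle $\pi$ is determined by its value at the smallest row $r$. That value is $\bar\gamma(r)$ if $r\le f$, and $\gamma(r)$ if $r>f$. This proves the claim.

Summing over all pairs $(\pi,\pi')$, and noting that $h_n=0$, we get
\[
M^2=h_ih_jt^{i+j}\le6n^2(3n+3)^2\,h_st^s\sum_rh_rt^r\le6n^3(3n+3)^2\,h_st^sM.
\]
Since $6n^3(3n+3)^2\le(3n)^5$, Lemma \ref{tilt} completes the proof.
\end{proof}

\section{$X,Y,Z$-descents}

Let $U$ be any set of pairs $(p,q)$ with $n\ge p>q\ge1$, and call the descent pairs which lie in $U$ the \emph{$U$-descents}. As Hall and Remmel explain in \cite[Section 4]{HR}, Foata's transformation shows that the number of $\sg\in S_n$ with $s$ $U$-descents is the hit number $h_s(U)$. The first row of the board $U$ is always empty.

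\begin{theorem}\label{XYZ}
For all $X,Y,Z$, the sequence $P_{n,0}^{X,Y,Z},\ldots,P_{n,n-1}^{X,Y,Z}$ is log-concave within a factor $(3n)^5$. There is a fully polynomial randomized approximation scheme for $P_{n,s}^{X,Y,Z}$, valid for all $X,Y,Z$ and $s$.
\end{theorem}

\begin{proof}
We prove both statements for $U$-descents, with $U$ arbitrary. The first is Theorem \ref{board}. For the second, note that $\sum_rh_r(U)t^r$ is the permanent of the matrix with entries $t$ on $U$ and $1$ elsewhere. Jerrum, Sinclair and Vigoda \cite{JSV} showed that, for any non-negative rational matrix, one can approximate the permanent and sample permutations in proportion to their weights in polynomial time. If $h_s(U)>0$, then Lemma \ref{visible} applies with $K=(3n)^5$ and $D=n!$. It involves polynomially many values of $t$, each of polynomial bit length. Hence the procedure of Section 3 runs in polynomial time. If $h_s(U)=0$, it returns $0$.
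\end{proof}

The theorem holds equally for the rearrangements of a word $1^{\rho_1}2^{\rho_2}\cdots m^{\rho_m}$ of length $n$. Number the letters of this word $1,\ldots,n$ from left to right, and let $U$ consist of the pairs whose letters form an $X,Y,Z$-descent. Then $h_s(U)$ is $\rho_1!\cdots\rho_m!$ times the number of rearrangements with $s$ $X,Y,Z$-descents.

\begin{remark}
Exact computation is hard. Given an $m\times m$ matrix $(a_{ij})$ of zeros and ones, let $n=m(m+1)$, $X=\{2m,3m,\ldots,n\}$, $Y=[m]$ and $Z=\{(i+1)m-j:a_{ij}=1\}$. The differences $(i+1)m-j$ are distinct, so $P_{n,m}^{X,Y,Z}$ is $(n-m)!$ times the permanent of the matrix. By Valiant's theorem \cite{Valiant}, computing $P_{n,s}^{X,Y,Z}$ is $\#\mathrm{P}$-hard.
\end{remark}

\begin{example}
Let $n\ge3$, and let $U$ consist of the pairs $(n,p)$ and $(p,1)$ with $1<p<n$. A permutation has no $U$-descent if $n$ immediately precedes $1$, or if $1$ is first and $n$ is last. It has one $U$-descent if exactly one of the last two conditions holds. Hence
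\[
(h_0,h_1,h_2)=(n-2)!\cdot\bigl(n,\ 2(n-2),\ (n-2)^2\bigr),
\]
and $h_0h_2/h_1^2=n/4$. So the factor in Theorem \ref{board} must grow at least like $\sqrt n$.
\end{example}

\begin{example}
Theorems \ref{main} and \ref{XYZ} cannot be combined. Let $Q$ have the relations $4\prec2\prec1$ and $4\prec3\prec1$, and let $X=Y=\mathbb{N}$ and $Z=\{1\}$. The only linear extensions are $4231$ and $4321$, which have $0$ and $3$ $X,Y,Z$-descents.
\end{example}

\section{Further Questions}

We close with three problems.

\medskip
\noindent{\bf The exact inequality.} Brenti's conjecture says that the factor in Theorem \ref{main} can be taken to be $1$. We have not tried to optimize the exponent $10$, but our method must lose something, since it singles out one step of a long path. An intermediate goal would be a factor which depends only on the degree of $W^Q$, or an absolute constant.

\medskip
\noindent{\bf Alcoved polytopes.} The maps $T_\phi$ preserve every inequality $x_p-x_q\le c$ with $c$ an integer. Is the $h^*$-vector of every lattice polytope defined by such inequalities, together with bounds on the coordinates, log-concave within a factor polynomial in the dimension?

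\medskip
\noindent{\bf The best exponent for boards.} By the results above, the optimal factor in Theorem \ref{board} lies between $\sqrt n/2$ and $(3n)^5$. It would be interesting to find its order of growth, and to decide whether it is smaller for the boards which come from $X,Y,Z$-descents.

\end{document}
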